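\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15cm,21.5cm},centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\begin{document}
\title{Doubling measures and parabolic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Above a $\mathrm{Lip}(1,\frac12)$ graph in $\R^{n+1}$, the parabolic measure of a divergence form operator with bounded measurable coefficients is doubling, and it decays on small cubes faster than the $n$-th power of their size.

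We prove the converse in every dimension $n\ge1$: each measure with these two properties is comparable to the parabolic measure of an operator with a scalar coefficient. In particular, every such graph, including those where caloric measure is singular, carries a scalar operator whose parabolic measure is comparable to surface measure. We also construct a scalar operator on the half-space whose parabolic measure is comparable to surface measure while its adjoint parabolic measure is singular.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and motivation}

The purpose of this note is to determine which measures are parabolic measures. Let $n\ge1$. We write $X=(\lambda,x)\in\R\times\R^{n-1}$ for the space variable and set $z=(x,t)\in\R^n$. When $n=1$, everything involving $x$ is omitted. We work in
\[
\Omega=\{(\lambda,z)\,|\,\lambda>\psi(z)\},\qquad |\psi(x,t)-\psi(x',t')|\le \ell\,\big(|x-x'|+|t-t'|^{1/2}\big),
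\]
with the operators
\begin{equation}\label{e.L}
L=\partial_t-\nabla\cdot A\nabla,\qquad L^*=-\partial_t-\nabla\cdot A\nabla.
\end{equation}
Here $\nabla=\nabla_X$, and $A(X,t)$ is measurable and symmetric, with $\Lambda^{-1}\Id\le A\le\Lambda\Id$ for some $\Lambda\ge1$. We identify $\partial\Omega$ with $\R^n$, so that surface measure is comparable to $dz$. The parabolic measure $\omega^Y$ gives the value at $Y\in\Omega$ of the solution of $Lu=0$ with boundary data $f\in C_c(\R^n)$, as $u(Y)=\int f\,d\omega^Y$.

Much is known about when $\omega^Y$ is absolutely continuous. For the heat equation, Kaufman and Wu \cite{KW80,KW88} disproved Hunt's conjecture that this is always the case. Caloric measure is an $A_\infty$ weight exactly when $\psi$ has half a time derivative in parabolic BMO, by Lewis and Murray \cite{LM} and Bortz, Hofmann, Martell and Nystr\"om \cite{BHMN}. This condition on $\psi$ remains necessary for coefficients that satisfy an $L^1$ Carleson condition \cite{BFHH}. On the half-space, $A_\infty$ holds when $A$ does not depend on $\lambda$ \cite{AEN}. For general coefficients one has necessary properties, chiefly doubling \cite{FGS,FS,N97}, and singular examples, such as those inherited from elliptic equations \cite{CFK,MM}. See \cite{FK} for examples in non-divergence form.

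For elliptic operators in the half-plane the picture is complete. The argument of Caffarelli, Fabes and Kenig \cite{CFK}, based on the Beurling--Ahlfors extension \cite{BA}, realizes every doubling measure as an elliptic measure. David and Mayboroda \cite{DM} and Perstneva \cite{P} have also found scalar coefficients whose elliptic measure is comparable to Hausdorff measure on certain planar fractals. These arguments use quasiconformal maps or conjugate functions, and they do not carry over to \eqref{e.L}. A change of time that depends on the position destroys the form of the equation, and even flattening the boundary creates a drift. To our knowledge, no description of the possible parabolic measures was available, even for $n=1$ and $\psi=0$.

\medskip

To state the problem independently of the pole, we introduce cubes, points above the boundary, and tents. For $z=(x,t)$ and $r>0$,
\begin{gather*}
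\Delta_r(z):=z+(-r,r)^{n-1}\times(-r^2,r^2),\qquad Z_r(z):=(\psi(z)+r,z),\\
T_r(z):=\{Z_s(z')\,|\,z'\in\Delta_r(z),\ 0<s<r\},\\
Z_r^\pm(z):=Z_r(x,t\pm2r^2),\qquad Y_r(z):=Z_r(x,t+100r^2).
\end{gather*}
The symbols $\lesssim$ and $\approx$ denote one-sided and two-sided bounds with constants that are uniform in location and scale.

\begin{definition}
A Radon measure $\mu$ with support $\R^n$ \emph{represents} the parabolic measure of $L$ if, for all $z_0\in\R^n$, $R>0$ and Borel sets $E\subset\Delta_R(z_0)$,
\begin{equation}\label{e.rep}
\omega^{Y_R(z_0)}(E)\approx\frac{\mu(E)}{\mu(\Delta_R(z_0))}.
\end{equation}
The notion for $L^*$ is obtained by reversing time.
\end{definition}

By Harnack's inequality, every $\omega^Y$ is then absolutely continuous with respect to $\mu$. Dividing \eqref{e.rep} by the same relation for $E=\Delta_1(0)$, with $z_0=0$ and $R$ arbitrarily large, we also see that any two representing measures are comparable.

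We use freely the maximum principle, the estimates of Caccioppoli, Nash and Moser, and the solvability of the continuous Dirichlet problem in bounded $\mathrm{Lip}(1,\frac12)$ cylinders. We also need the following classical boundary estimates.

\begin{proposition}[\cite{N97}, see also \cite{FGS,FS}]\label{p.known}
Let $z_0\in\R^n$ and $R>0$. The following statements hold with $\alpha>0$ and constants depending only on $n,\ell,\Lambda$.
\begin{enumerate}
\item[(i)] Let $w_1,w_2$ be positive solutions of $L^*w=0$ in $T_{4R}(z_0)$ that vanish continuously on $\Delta_{4R}(z_0)$. Then, for $Z=Z_r(z)\in T_R(z_0)$,
\[
w_1(Z)\lesssim\Big(\frac rR\Big)^\alpha w_1(Z_R^-(z_0)),\qquad
\frac{w_1(Z)}{w_2(Z)}\lesssim\frac{w_1(Z_R^-(z_0))}{w_2(Z_R^+(z_0))}.
\]
\item[(ii)] The Green function $G=G(Y;\cdot)$ with pole $Y=Y_R(z_0)$ is such a solution, and $G(Z_R^\pm(z_0))\approx R^{-n}$. For $Z_r(z)\in T_R(z_0)$,
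\[
r^nG(Z_r(z))\approx\omega^Y(\Delta_r(z))\approx\omega^Y(\Delta_{2r}(z)).
\]
Moreover, $\int\varphi\,d\omega^Y=-\int_\Omega(G\,\partial_t\varphi+A\nabla G\cdot\nabla\varphi)$ for all $\varphi\in C_c^\infty(\R^{n+1}\setminus\{Y\})$.
\end{enumerate}
\end{proposition}

These estimates are often stated for $r\le cR$ and with slightly different reference points. The form above follows by a covering argument and Harnack's inequality.

\subsection{Periodic homogenization}\label{s.hom}

Homogenization will allow us to trade matrices for scalars. Only the following qualitative notion is needed.

\begin{definition}
Let $A_j$ and $A$ be coefficient fields with a common ellipticity constant on an open cube $Q\subset\R^{n+1}$. We say that $A_j\to A$ \emph{in the sense of fluxes} in $Q$ if
\[
A_j\nabla w_j\rightharpoonup A\nabla w\quad\text{weakly in }L^2_\loc(Q)
\]
whenever $\partial_tw_j+\nabla\cdot A_j\nabla w_j=0$ in $Q$ and $w_j\to w$ locally uniformly.
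\end{definition}

In this situation $\nabla w_j\rightharpoonup\nabla w$ by Caccioppoli's inequality. Hence convergence almost everywhere implies convergence in the sense of fluxes.

Our second example uses the product media of Marino and Spagnolo \cite{MS}. Let $A_0$ be a constant symmetric matrix with eigenvalues $\kappa_i\in[\Lambda^{-1},\Lambda]$. Let $(e_i)$ be an orthonormal eigenbasis and write $y_i=X\cdot e_i$. We set
\begin{equation}\label{e.cell}
a_{A_0}(X):=\Lambda\prod_{i=1}^n(1+\gamma_i\cos y_i),\qquad \gamma_i:=\sqrt{1-(\kappa_i/\Lambda)^2}.
\end{equation}
This function lies between $1/\Lambda'$ and $\Lambda':=(2\Lambda^4)^n$. We claim that
\begin{equation}\label{e.hom}
a_j\Id\to A_0\ \text{ in the sense of fluxes},\qquad\text{where } a_j(X):=a_{A_0}(jX).
\end{equation}
The proof, by Tartar's oscillating test functions \cite{T}, is short enough to recall. Fix $i$ and put
\[
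p_j(X):=\frac{\kappa_i}\Lambda\int_0^{y_i}\frac{dy}{1+\gamma_i\cos(jy)}.
\]
Then $p_j\to y_i$ uniformly. The field $a_j\nabla p_j=\kappa_i\prod_{l\ne i}(1+\gamma_l\cos (jy_l))\,e_i$ is divergence free and converges weakly to $\kappa_ie_i$. For $w_j$ as in the definition, we therefore have
\[
\partial_t(p_jw_j)+\nabla\cdot(p_ja_j\nabla w_j-w_ja_j\nabla p_j)=0.
\]
Any weak limit point $\Phi$ of $a_j\nabla w_j$ thus satisfies both $\partial_t(y_iw)+\nabla\cdot(y_i\Phi-\kappa_iwe_i)=0$ and $\partial_tw+\nabla\cdot\Phi=0$. Together these give $\Phi\cdot e_i=\kappa_i\,e_i\cdot\nabla w$, which is \eqref{e.hom}.

We shall put media of the form \eqref{e.cell} in each Whitney cube of $\Omega$, with periods chosen cube by cube. This technique is due to David, Gloria, Qi and Mayboroda \cite{DGQM}, who use it to transfer Carleson measure estimates between elliptic operators. We need a parabolic version with two-sided pointwise control of a positive solution, and we prove it in Steps~5 and~6 below.

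\subsection{Main results: the range of parabolic measure}

\begin{definition}
A nonzero Radon measure $\mu$ on $\R^n$ is \emph{admissible} if there are $C,\alpha>0$ such that, for all $z\in\R^n$ and $0<r\le R$,
\begin{equation}\label{e.adm}
\mu(\Delta_{2r}(z))\le C\mu(\Delta_r(z)),\qquad
\mu(\Delta_r(z))\le C\Big(\frac rR\Big)^{n+\alpha}\mu(\Delta_R(z)).
\end{equation}
\end{definition}

Lebesgue measure is admissible with $\alpha=1$. The second condition does not follow from the first. Indeed, $|t|^{-\gamma}dz$ is doubling for all $0\le\gamma<1$, but it is admissible only for $\gamma<\frac12$.

\begin{theorem}\label{t.main}
Let $n\ge1$ and let $\Omega$ be as above. The parabolic measure of every operator $L$ of the form \eqref{e.L} has a representing measure. For a Radon measure $\mu$ on $\R^n$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\mu$ represents the parabolic measure of some $L$ of the form \eqref{e.L};
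\item[(b)] $\mu$ represents the parabolic measure of $\partial_t-\nabla\cdot a\nabla$ for some scalar function $a\in C^\infty(\Omega)$ bounded above and below by positive constants;
\item[(c)] $\mu$ is admissible.
\end{enumerate}
When \textup{(c)} holds, the bounds on $a$ and the constants in \eqref{e.rep} can be taken to depend only on $n$, $\ell$ and the constants in \eqref{e.adm}.
\end{theorem}

\begin{remark}
We note three features of the statement.
\begin{itemize}
\item Condition (c) does not involve $\psi$. For instance, the caloric measure of any moving graph is also the parabolic measure of a scalar operator, without drift, on the fixed half-space.
\item The measure $\mu$ need not be a product, and it may be singular in the time variable.
\item The coefficient is smooth inside $\Omega$. We claim no continuity up to $\partial\Omega$, and we do not optimize its contrast.
\end{itemize}
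\end{remark}

Two particular choices of $\mu$ give the following consequences.

\begin{corollary}\label{c.main}
For every $\mathrm{Lip}(1,\frac12)$ function $\psi$, the following hold.
\begin{enumerate}
\item[(i)] There is a coefficient as in \textup{(b)} whose parabolic measure is represented by surface measure. Its Dirichlet problem is solvable in $L^p$ for all $1<p<\infty$.
\item[(ii)] For every $d\in(n,n+1]$, there is a coefficient as in \textup{(b)} whose representing measure $\mu$ has exact parabolic dimension $d$. That is, $\log\mu(\Delta_r(z))/\log r\to d$ as $r\to0$, for $\mu$-almost every $z$.
\end{enumerate}
\end{corollary}

By (i), solvability of the Dirichlet problem carries no information on $\psi$ unless the oscillations of the coefficient are restricted, as they are in \cite{BHMN,BFHH}. This is so even for scalar coefficients.

\medskip

Finally, a parabolic operator has two boundary measures even when its coefficient is scalar. Kaufman and Wu \cite{KW80,KW88} showed that a rough moving boundary can make them mutually singular. Our last result shows that, on a flat boundary, one can be as regular as possible while the other is singular.

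\begin{theorem}\label{t.adj}
Let $n\ge1$ and $\psi=0$. There are scalar functions $a=a(\lambda,t)\in C^\infty(\Omega)$, with $\sup|a-1|$ arbitrarily small, such that the parabolic measure of $L=\partial_t-\nabla\cdot a\nabla$ is represented by $dz$, while that of $L^*$ is singular with respect to $dz$ for every pole.
\end{theorem}

We do not know whether every pair of admissible measures arises from a pair $(L,L^*)$.

\section{Proof of Theorem~\ref{t.main}}

For a measure $\mu$, we set
\[
g(r,z):=r^{-n}\mu(\Delta_r(z)).
\]
The proof is organized around the existence of a function $v$ with
\begin{equation}\label{e.v}
L^*v=0\ \text{ in }\Omega,\qquad v(Z_r(z))\approx g(r,z)\ \text{ for all }r>0,\ z\in\R^n.
\end{equation}
Steps~1 and~2 relate \eqref{e.v} to \eqref{e.rep} and prove (a)$\Rightarrow$(c). Since (b)$\Rightarrow$(a) is trivial, it then remains to achieve \eqref{e.v} for a given admissible measure. In Steps~3 and~4 we construct a solution together with its flux, and read off a matrix coefficient. In Steps~5 and~6 we make this coefficient scalar.

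\step1 If $\mu$ is admissible and \eqref{e.v} holds, then $\mu$ represents the parabolic measure of $L$.

By \eqref{e.adm}, $v$ is positive and vanishes continuously on $\partial\Omega$. Fix $z_0$ and $R$, and let $Y$ and $G$ be as in Proposition~\ref{p.known}. We have $G(Z_R^\pm(z_0))\approx R^{-n}$ and, by doubling, $v(Z_R^\pm(z_0))\approx R^{-n}\mu(\Delta_R(z_0))$. Proposition~\ref{p.known}(i), applied to $(G,v)$ and to $(v,G)$, gives
\[
G\approx\frac{v}{\mu(\Delta_R(z_0))}\quad\text{in }T_R(z_0).
\]
By Proposition~\ref{p.known}(ii), \eqref{e.rep} therefore holds for $E=\Delta_r(z)$ whenever $z\in\Delta_R(z_0)$ and $r<R$.

Every open subset of $\Delta_R(z_0)$ is a disjoint union of half-open parabolic dyadic cubes, each lying between some $\Delta_r(z)$ and $\Delta_{2r}(z)$ with $2r<R$. Since $\mu$ is doubling, \eqref{e.rep} holds for open sets. It extends to Borel sets by outer regularity.

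\step2 Proof of the existence of a representing measure, and of (a)$\Rightarrow$(c).

Given $L$, we construct an admissible $\mu$ and a function $v$ satisfying \eqref{e.v}, with constants depending only on $n,\ell,\Lambda$, and such that
\begin{equation}\label{e.riesz}
\int\varphi\,d\mu=-\int_\Omega(v\,\partial_t\varphi+A\nabla v\cdot\nabla\varphi)\qquad\text{for all }\varphi\in C_c^\infty(\R^{n+1}).
\end{equation}
Let $\mu_R$ and $v_R$ be the parabolic measure and the Green function with pole $Y_R(0)$, both divided by $\omega^{Y_R(0)}(\Delta_1(0))$. On any bounded set, the measures $\mu_R$ are uniformly doubling for large $R$, and hence uniformly bounded. For $z$ and $\rho$ in bounded sets, $r<\rho$ and $R$ large, Proposition~\ref{p.known} gives
\[
r^{-n}\mu_R(\Delta_r(z))\approx v_R(Z_r(z))\lesssim\Big(\frac r\rho\Big)^\alpha v_R(Z_\rho^-(z))\lesssim\Big(\frac r\rho\Big)^\alpha\rho^{-n}\mu_R(\Delta_\rho(z)).
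\]
In particular, $v_R$ is uniformly bounded on bounded subsets of $\Omega$. By Caccioppoli's inequality at the boundary, $\nabla v_R$ is bounded in $L^2$ on such sets.

Along a sequence $R\to\infty$, we thus have $\mu_R\rightharpoonup\mu$, $v_R\to v$ locally uniformly, and $\nabla v_R\rightharpoonup\nabla v$. By doubling, $\mu(\Delta_r(z))$ is comparable to every limit point of $\mu_R(\Delta_r(z))$. Hence $\mu\ne0$, and \eqref{e.adm}, \eqref{e.v} and \eqref{e.riesz} follow in the limit. By Step~1, $\mu$ represents the parabolic measure of $L$. Any other representing measure is comparable to $\mu$, so it is admissible too.

\step3 Construction of a flux in the half-space.

From now on $\mu$ is a given admissible measure. We construct smooth functions $w,m$ and a smooth $\R^{n-1}$-valued field $q$, of the variables $(s,z)\in(0,\infty)\times\R^n$, such that
\begin{equation}\label{e.cons}
\partial_tw+\partial_sm+\nabla_x\cdot q=0
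\end{equation}
and, with $g=g(s,z)$,
\begin{equation}\label{e.bounds}
w\approx g,\qquad |\partial_sw|+|\nabla_xw|+|m|+|q|\lesssim\frac gs,\qquad m\,\partial_sw+q\cdot\nabla_xw\gtrsim\Big(\frac gs\Big)^2.
\end{equation}
The vertical flux $m$ will be an average of $\mu$ with a time delay that grows with the height. The function $w$ accounts for the mass stored during this delay, which makes it positive. Widely separated scales will make it increasing in $s$.

\smallskip
\emph{The averages.} Fix smooth probability densities $\theta\in C_c^\infty((1,2))$ and $\phi\in C_c^\infty(\{|x|<1\})$, with $\phi>0$ on $\{|x|\le\frac12\}$. For $K\ge4$ and $k\in\Z$, set
\[
s_k:=K^k,\quad \phi_\rho(x):=\rho^{1-n}\phi(\tfrac x\rho),\quad \theta_k(t):=s_k^{-2}\theta(\tfrac t{s_k^2}),\quad \Theta_k(t):=\int_{-\infty}^t(\theta_{k-1}-\theta_k).
\]
We define, by convolution in $z$,
\[
M_{\rho,k}:=(\phi_\rho\otimes\theta_k)*\mu,\qquad N_{\rho,k}:=(\tfrac x\rho\phi_\rho\otimes\theta_k)*\mu,\qquad w_k:=s_k^{-1}(\phi_{s_k}\otimes\Theta_k)*\mu.
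\]
Differentiating the kernels, we find
\begin{equation}\label{e.id}
\partial_\rho M_{\rho,k}+\nabla_x\cdot N_{\rho,k}=0,\qquad s_k\partial_tw_k=M_{s_k,k-1}-M_{s_k,k}.
\end{equation}
We also have $|N_{\rho,k}|\le M_{\rho,k}$.

The function $\Theta_k$ takes values in $[0,1]$, equals $1$ on $[\frac12s_k^2,s_k^2]$, and vanishes outside $[0,2s_k^2]$. Hence \eqref{e.adm} provides a constant $C_0$, \emph{independent of $K$}, such that
\begin{equation}\label{e.wk}
C_0^{-1}g(s_k,\cdot)\le w_k\le C_0\,g(s_k,\cdot),\qquad s_k|\nabla_xw_k|\le C_0w_k,\qquad w_{k-1}\le C_0K^{-\alpha}w_k.
\end{equation}
We fix $K$ so large that $C_0K^{-\alpha}\le e^{-2-2C_0}$. By doubling, with constants that now depend on $K$,
\begin{equation}\label{e.M}
M_{\rho,j}\approx s_k^{-1}g(s_k,\cdot)\qquad\text{for }s_{k-1}\le\rho\le s_k\text{ and }k-2\le j\le k.
\end{equation}

\smallskip
\emph{The profiles.} Let $0<\delta\le\frac1K$, to be fixed below. Choose smooth non-decreasing functions $\chi,h$ on $\R$ such that
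\begin{align*}
\chi&=0\ \text{ on }(-\infty,\tfrac1K],& \chi&=1\ \text{ on }[\tfrac1K+\delta,\infty),\\
h&=\tfrac1K\ \text{ on }(-\infty,\tfrac1K+\delta],& h&=1\ \text{ on }[\tfrac1K+2\delta,\infty).
\end{align*}
For $\tau>0$, set
\[
b(\tau):=c\,e^{\tau+2C_0h(\tau)},\qquad \beta(\tau):=b(\tau)\big(\chi(\tau)-\chi(\tfrac\tau K)\big),\qquad B(\tau):=\int_0^\tau\beta,
\]
where $c>0$ is chosen so that $\int\beta=1$. The function $\beta$ is non-negative and supported in $[\frac1K,1+K\delta]\subset[0,2]$. Since $\beta\ge c$ on $[\frac12,1]$, we have $c\le2$. Thus $\beta$ is bounded independently of $\delta$.

\smallskip
\emph{The fields.} In the layer $s_{k-1}\le s\le s_k$, we write $\tau:=s/s_k\in[\frac1K,1]$ and define
\begin{align*}
w&:=\beta(\tau)w_k+\beta(K\tau)w_{k-1}=\chi(\tau)b(\tau)w_k+(1-\chi(\tau))b(K\tau)w_{k-1},\\
m&:=M_{s_kh(\tau),k-1}-B(\tau)\,s_k\partial_tw_k+(1-B(K\tau))\,s_{k-1}\partial_tw_{k-1},\\
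q&:=h'(\tau)\,N_{s_kh(\tau),k-1}.
\end{align*}
These fields are smooth across each interface $s=s_k$. Indeed, $w=\sum_j\beta(s/s_j)w_j$ everywhere, and $q$ vanishes near the interface. By \eqref{e.id}, on both sides of the interface and close to it,
\[
m=M_{s_k,k}+(1-B(s/s_k))\,s_k\partial_tw_k-B(s/s_{k+1})\,s_{k+1}\partial_tw_{k+1}.
\]
Differentiating the definition of $m$ in $s$ and using the first identity in \eqref{e.id}, we obtain \eqref{e.cons}.

\smallskip
\emph{The estimates.} We first show that $m$ is positive. For $\tau\ge\frac1K+2\delta$, \eqref{e.id} gives
\[
m=(1-B(\tau))M_{s_k,k-1}+B(\tau)M_{s_k,k}.
\]
For $\tau\le\frac1K+2\delta$, both $B(\tau)$ and $1-B(K\tau)$ are at most $C\delta$, with $C$ independent of $\delta$. By \eqref{e.id} and \eqref{e.M}, we can therefore fix $\delta$ so small that, in this range,
\[
|m-M_{s_kh(\tau),k-1}|\le\tfrac14M_{s_kh(\tau),k-1}.
\]
In the whole layer we conclude that
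\begin{equation}\label{e.m}
m\approx\frac gs,\qquad |q|\le\tfrac43h'(\tau)\,m.
\end{equation}
The first two assertions of \eqref{e.bounds} follow from \eqref{e.wk}, \eqref{e.m} and doubling.

For the last one, we compute
\[
s_k\partial_sw=\chi'(\tau)\big(b(\tau)w_k-b(K\tau)w_{k-1}\big)+\chi(\tau)b'(\tau)w_k+K(1-\chi(\tau))b'(K\tau)w_{k-1}.
\]
Where $\chi'(\tau)\ne0$ we have $K\tau\le2$, and so $b(K\tau)\le e^{2+2C_0}b(\tau)$. The first term is thus non-negative, by \eqref{e.wk} and the choice of $K$. Since $b'\ge b$, it follows that $s_k\partial_sw\ge w$.

Where $h'(\tau)\ne0$ we have $w=b(\tau)w_k$, so that
\[
s_k\partial_sw=(1+2C_0h'(\tau))\,w,\qquad s_k|\nabla_xw|\le C_0w.
\]
With \eqref{e.m}, this gives $|q\cdot\nabla_xw|\le\frac23m\,\partial_sw$. The same inequality is trivial where $h'(\tau)=0$. Hence $m\,\partial_sw+q\cdot\nabla_xw\ge mw/(3s_k)$, which completes the proof of \eqref{e.bounds}.

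\step4 Proof of \eqref{e.v} for a smooth matrix field $\bar A$.

We use the parabolic form of the Dahlberg--Kenig--Stein change of variables \cite{HL}. Let $\Psi(s,\cdot)$ be the convolution of $\psi$ with $\phi_s(x)\,s^{-2}\theta(t/s^2)$. Every derivative of this kernel has integral zero, so the $\mathrm{Lip}(1,\frac12)$ condition yields
\begin{equation}\label{e.Psi}
s^{-1}|\Psi-\psi|+|\partial_s\Psi|+|\nabla_x\Psi|+s\big(|\partial_t\Psi|+|\partial_s^2\Psi|+|\nabla_x\partial_s\Psi|\big)\lesssim1.
\end{equation}
For a large constant $H$, the map $(s,z)\mapsto(\lambda,z)=(Hs+\Psi(s,z),z)$ is a diffeomorphism from $(0,\infty)\times\R^n$ onto $\Omega$. Its Jacobian is $J:=H+\partial_s\Psi\ge\frac H2$. At the image of $(s,z)$, we define $v$ and $F=(F^\lambda,F^x)$ by
\[
v:=\frac wJ,\qquad F^x:=\frac qJ,\qquad F^\lambda:=m+\frac{\nabla_x\Psi\cdot q+\partial_t\Psi\,w}J.
\]
The space-time field $(F,v)$ is the Piola transform of the divergence-free field $(m,q,w)$. Hence
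\[
\partial_tv+\nabla\cdot F=0\quad\text{in }\Omega.
\]
By the chain rule, $\partial_\lambda v=J^{-1}\partial_s(w/J)$ and $\nabla_xv=\nabla_x(w/J)-\partial_\lambda v\,\nabla_x\Psi$. Therefore
\begin{align*}
J^2\,F\cdot\nabla v&=\Big(m+\frac{\partial_t\Psi\,w}J\Big)\Big(\partial_sw-\frac{w\,\partial_sJ}J\Big)+q\cdot\Big(\nabla_xw-\frac{w\nabla_xJ}J\Big)\\
&=m\,\partial_sw+q\cdot\nabla_xw+O\big(H^{-1}(g/s)^2\big).
\end{align*}
The constant in the error term comes from \eqref{e.bounds} and \eqref{e.Psi}, and does not depend on $H$. We fix $H$ large enough to obtain $\lambda-\psi(z)\approx s$ and
\begin{equation}\label{e.cone}
F\cdot\nabla v\gtrsim(g/s)^2,\qquad |F|+|\nabla v|\lesssim g/s.
\end{equation}
Now set
\[
\bar A:=\frac{F\otimes F}{F\cdot\nabla v}+\Id-\frac{\nabla v\otimes\nabla v}{|\nabla v|^2}.
\]
This field is smooth, symmetric and non-negative, and $\bar A\nabla v=F$. If $\bar A\xi\cdot\xi=0$, then $\xi$ is parallel to $\nabla v$ and orthogonal to $F$, so $\xi=0$. Moreover, $\bar A$ is a continuous function of the pair $\frac sg(F,\nabla v)$. By \eqref{e.cone}, this pair stays in a compact set of pairs with positive scalar product. Thus $\Lambda^{-1}\Id\le\bar A\le\Lambda\Id$ for some $\Lambda$. Finally $v\approx g(s,z)\approx g(\lambda-\psi(z),z)$, so \eqref{e.v} holds for $\bar A$.

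\step5 Changing the coefficient in one cube.

We call $v$ an $A$-solution if $\partial_tv+\nabla\cdot A\nabla v=0$. Let $A$ be any coefficient field on $\Omega$, and let $v$ be a positive $A$-solution in $\Omega$. Let $Q$ be an open cube with $\overline Q\subset\Omega$. Assume that $A_j=A$ outside $Q$, and that $A_j\to A$ in the sense of fluxes in $Q$. We claim that, for large $j$, there are $A_j$-solutions $v_j$ in $\Omega$ with
\begin{equation}\label{e.ratio}
\sup_\Omega\Big|\frac{v_j}v-1\Big|\longrightarrow0\qquad\text{as }j\to\infty.
\end{equation}

Fix an open cube $Q'$ with $\overline Q\subset Q'$ and $\overline{Q'}\subset\Omega$. We exhaust $\Omega$ by the sets
\[
D_i:=\{Z_r(z)\,|\,z\in\Delta_i(0),\ \tfrac1i<r<i\},
\]
keeping only those $i$ for which $\overline{Q'}\subset D_i$. Let $v_{ji}$ be the $A_j$-solution in $D_i$ that agrees with $v$ on the lateral boundary and at the final time. Set
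\[
f_{ji}:=v_{ji}-v,\qquad S_{ji}:=\max_{\overline Q}|f_{ji}|.
\]
The function $f_{ji}$ is an $A$-solution in $D_i\setminus\overline Q$, and it vanishes at all times later than $\overline Q$. We compare it in $D_i\setminus\overline Q$ with the $A$-solutions $1$ and $v$. The maximum principle gives
\begin{equation}\label{e.max}
|f_{ji}|\le S_{ji}\quad\text{and}\quad |f_{ji}|\le S_{ji}\,\frac v{\min_{\overline Q}v}\qquad\text{in }D_i.
\end{equation}
It suffices to show that $\sup_iS_{ji}\to0$ as $j\to\infty$. Indeed, we can then take for $v_j$ a limit point of $v_{ji}$ as $i\to\infty$, and \eqref{e.ratio} follows from \eqref{e.max}.

Suppose instead that $S_{ji}$ stays bounded away from zero along some sequence $j\to\infty$, $i=i(j)$. By \eqref{e.max}, the $A_j$-solutions $v_{ji}/S_{ji}$ are uniformly bounded in $Q'$. Along a subsequence, they converge locally uniformly, their gradients and fluxes converge weakly in $L^2_\loc(Q')$, and $1/S_{ji}$ converges. The limiting flux is $A$ times the limiting gradient. This holds in $Q$ by assumption, and outside $Q$ because $A_j=A$ there.

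Consequently $f:=\lim f_{ji}/S_{ji}$ is an $A$-solution in $Q'$. It satisfies $|f|\le1$, with equality at some point of $\overline Q$. Harnack's inequality for the backward equation, applied to $1-f$ or $1+f$, then gives $|f|=1$ in $Q'$ at all later times. But $f=0$ at times later than $\overline Q$. This contradiction proves \eqref{e.ratio}.

\step6 Proof of (c)$\Rightarrow$(b).

We start from the pair $(\bar A,v)$ of Step~4 and a Whitney decomposition of $\Omega$ into Euclidean cubes. We treat the cubes one after the other, and make finitely many changes in each. First we replace $\bar A$ by a field that is constant on each cube of a fine subdivision, obtained by freezing $\bar A$ at the centers. Then, in each of these smaller cubes in turn, we replace the constant matrix $A_0$ by $a_{A_0}(jX)\Id$ with $j$ large.

By Section~\ref{s.hom}, Step~5 applies to each change. We can thus arrange that the $l$-th change multiplies the current solution by a function with values in $[e^{-2^{-l}},e^{2^{-l}}]$. The successive solutions converge locally uniformly to a function between $e^{-1}v$ and $ev$. On each compact subset of $\Omega$ the coefficient changes only finitely many times. The limit is therefore a solution for the limiting coefficient, which is a measurable scalar function $a$ with values in $[1/\Lambda',\Lambda']$.

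To make $a$ smooth, take a locally finite family of open cubes $Q_l$ with closures in $\Omega$. Choose cut-offs $\chi_l\in C_c^\infty(Q_l;[0,1])$ such that the interiors of the sets $\{\chi_l=1\}$ cover $\Omega$. At the $l$-th stage, we replace $a$ by $(1-\chi_l)a+\chi_la^\e$, where $a^\e$ is a mollification of the current coefficient. This preserves the bounds. It creates smoothness in the interior of $\{\chi_l=1\}$, and keeps it wherever it already holds. Since $a^\e\to a$ almost everywhere, Step~5 applies again, and we pass to the limit as before.

We obtain a smooth scalar coefficient with a solution between $e^{-2}v$ and $e^2v$. Thus \eqref{e.v} holds for this coefficient, and Step~1 gives (b). The numbers $C_0,K,\delta,H,\Lambda,\Lambda'$ depend only on $n$, $\ell$ and the constants in \eqref{e.adm}, which proves the last assertion of the theorem. \qed

\section{Proof of Corollary~\ref{c.main}}

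For (i), we apply Theorem~\ref{t.main} to $\mu=dz$. By \eqref{e.rep}, the Poisson kernel with pole $Y_R(z_0)$ is comparable to a constant on $\Delta_R(z_0)$. It therefore satisfies the scale-invariant reverse H\"older inequality with every exponent $p'$. This inequality is equivalent to solvability in $L^p$, by \cite[Theorem~6.2]{N97}.

For (ii), fix an integer $l\ge2$. Let $p=(p_0,\dots,p_{l^2-1})$ be a probability vector with
\begin{equation}\label{e.p}
0<p_i<\tfrac1l\ \text{ for all }i,\qquad p_0=p_{l^2-1}.
\end{equation}
Let $\nu$ be the law of a number in $[0,1)$ whose digits in base $l^2$ are independent with distribution $p$. We extend $\nu$ periodically to $\R$. The equality in \eqref{e.p} makes the masses of adjacent $l^2$-adic intervals of equal length comparable, so $\nu$ is doubling. Hence, for concentric intervals $I'\subset I$,
\[
\nu(I')\lesssim\Big(\frac{|I'|}{|I|}\Big)^\gamma\nu(I),\qquad \gamma:=-\frac{\log\max_ip_i}{2\log l}\in(\tfrac12,1].
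\]
Thus $\mu:=dx\otimes\nu$ is admissible with $\alpha=2\gamma-1$. By doubling and the law of large numbers, its exact parabolic dimension is
\[
d(p)=n-1-\frac1{\log l}\sum_ip_i\log p_i.
\]
The set defined by \eqref{e.p} is convex and contains the uniform vector, for which $d(p)=n+1$. Its closure contains the uniform distribution on any $l+1$ digits that include $0$ and $l^2-1$. So $d(p)$ takes every value in $\big(n-1+\frac{\log(l+1)}{\log l},\,n+1\big]$. We conclude by taking $l$ large and applying Theorem~\ref{t.main}. \qed

\section{Proof of Theorem~\ref{t.adj}}

After reversing time, it suffices to find $a$ such that $dz$ represents the parabolic measure of $L^*$ and that of $L$ is singular. We stack rescaled copies of one oscillating layer, as Modica and Mortola do in the elliptic case \cite{MM}. The layer leaves the forward solution $\lambda$ undisturbed outside itself, but it cannot do the same for the adjoint equation. A related asymmetry between forward and adjoint correctors is used by Nystr\"om \cite{N26} to disprove a global $L^2$ estimate.

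\step1 The coefficient.

Let $\zeta:=e^{i\pi/4}$ and $P(\lambda,t):=e^{it-\zeta\lambda}$, so that $\partial_tP=\partial_\lambda^2P=iP$. Fix a nonzero function $0\le\eta\in C_c^\infty((1,2))$. For small $\e>0$, set
\[
f:=\eta(\lambda)\operatorname{Re}P,\qquad b_\e:=\frac{1+\e\,\partial_tf}{1+\e\,\partial_\lambda^2f},\qquad U:=\lambda+\e\,\partial_\lambda f.
\]
Then $b_\e$ is $2\pi$-periodic in $t$, $|b_\e-1|\lesssim\e$, and $\partial_tU=\partial_\lambda(b_\e\partial_\lambda U)$.

Let $\delta_k:=2^{-k^2}$ for $k\ge1$. On the disjoint strips $\delta_k<\lambda<2\delta_k$, we define
\[
a:=b_\e(\lambda/\delta_k,t/\delta_k^2),\qquad u:=\delta_kU(\lambda/\delta_k,t/\delta_k^2).
\]
Elsewhere we set $a:=1$ and $u:=\lambda$. Both functions are smooth in $\Omega$, $Lu=0$, and $u\approx\lambda$. By Step~1 of Section~2, with time reversed, $dz$ represents the parabolic measure of $L^*$.

Let $(v,\mu)$ be the pair given by Step~2 of Section~2 for this coefficient in dimension $n=1$. In any dimension, $dx\otimes\mu$ is admissible and satisfies \eqref{e.v} with the same function $v$. It therefore represents the parabolic measure of $L$. It remains to show that $\mu$ is singular with respect to $dt$ when $\e$ is small.

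\step2 Blow-up.

Suppose that $\mu$ is not singular. Then its distribution function has a finite positive derivative at some point $t_0$. Multiplying $(v,\mu)$ by a constant, we may assume that this derivative is $1$. Choose $t_k\in2\pi\delta_k^2\Z$ with $|t_k-t_0|\le2\pi\delta_k^2$, and set
\[
\mu_k(E):=\delta_k^{-2}\mu(t_k+\delta_k^2E),\qquad v_k(\lambda,t):=\delta_k^{-1}v(\delta_k\lambda,t_k+\delta_k^2t).
\]
Then $\mu_k(I)\to|I|$ for every bounded interval $I$. The pairs $(v_k,\mu_k)$ satisfy \eqref{e.adm}, \eqref{e.v} and \eqref{e.riesz} for the rescaled coefficients, with absolute constants. These coefficients converge pointwise to $b_\e$, since $\delta_{k+1}/\delta_k\to0$.

By the compactness argument of Step~2 of Section~2, a subsequence of $v_k$ converges to a function $V$ such that
\begin{equation}\label{e.V}
0\le V\le C\lambda,\qquad \int_\R\varphi(0,t)\,dt=-\int_{\{\lambda>0\}}\big(V\,\partial_t\varphi+b_\e\,\partial_\lambda V\,\partial_\lambda\varphi\big)
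\end{equation}
for all $\varphi\in C_c^\infty(\R^2)$. Here $C$ is an absolute constant, and $\partial_\lambda V$ is square integrable on bounded sets.

\step3 For small $\e$, no function satisfies \eqref{e.V}.

Let $\Pi_j:=(1,2)\times(2\pi j,2\pi(j+1))$ for $j\in\Z$. Consider solutions $V_\e$ of \eqref{e.V} along a sequence $\e\to0$. By Caccioppoli's inequality, $\partial_\lambda V_\e$ is bounded in $L^2$ on bounded sets. Any weak limit point $V_0$ satisfies \eqref{e.V} with coefficient $1$. Its odd extension in $\lambda$ solves the backward heat equation in $\R^2$ and is bounded by $C|\lambda|$. By Liouville's theorem, $V_0$ is a multiple of $\lambda$, and the identity in \eqref{e.V} forces $V_0=\lambda$. Hence $\partial_\lambda V_\e\rightharpoonup1$ in $L^2(\Pi_0)$.

Since $(b_\e-1)/\e\to\partial_tf-\partial_\lambda^2f$ uniformly, we deduce that
\[
\frac1\e\int_{\Pi_0}(b_\e-1)\,\partial_\lambda V_\e\,P\longrightarrow c_0:=\int_{\Pi_0}(\partial_tf-\partial_\lambda^2f)P=-2i\int_{\Pi_0}fP=-i\int_{\Pi_0}\eta|P|^2\ne0.
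\]
The conditions \eqref{e.V} are invariant under time shifts by $2\pi$. Therefore, if $\e$ is small enough, every solution $V$ of \eqref{e.V} satisfies
\begin{equation}\label{e.cells}
\Big|\int_{\Pi_j}(b_\e-1)\,\partial_\lambda V\,P-\e c_0\Big|\le\tfrac12\e|c_0|\qquad\text{for all }j\in\Z.
\end{equation}

We now test \eqref{e.V} with $\varphi=\chi_l(t)P$. Here $\chi_l$ is a smooth cut-off that equals $1$ on $[0,2\pi l]$, vanishes outside $[-1,2\pi l+1]$, and satisfies $|\chi_l'|\le2$. This test function is allowed because $P$ decays exponentially in $\lambda$, while $V$ and the local $L^2$ norms of $\partial_\lambda V$ grow at most linearly. We integrate by parts in $\lambda$, using $V(0,\cdot)=0$ and $\partial_tP=\partial_\lambda^2P$. This gives
\[
\zeta\int_{\{\lambda>0\}}\chi_l\,(b_\e-1)\,\partial_\lambda V\,P=\int_\R\chi_l\,e^{it}\,dt+\int_{\{\lambda>0\}}\chi_l'\,VP.
\]
The right-hand side is bounded independently of $l$. By Caccioppoli's inequality, so is the part of the left-hand side where $t\notin[0,2\pi l]$. The remaining part has modulus at least $\frac12l\e|c_0|$, by \eqref{e.cells}. Letting $l\to\infty$ gives a contradiction. Hence $\mu$ is singular. \qed

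\begin{thebibliography}{99}

\bibitem{AEN} P.~Auscher, M.~Egert, and K.~Nystr\"om. The Dirichlet problem for second order parabolic operators in divergence form. \emph{J. \'Ec. polytech. Math.}, 5:407--441, 2018.

\bibitem{BA} A.~Beurling and L.~Ahlfors. The boundary correspondence under quasiconformal mappings. \emph{Acta Math.}, 96:125--142, 1956.

\bibitem{BFHH} S.~Bortz, S.~Ferris, P.~Hidalgo-Palencia, and S.~Hofmann. A variable coefficient free boundary problem for $L^p$-solvability of parabolic Dirichlet problems in graph domains. arXiv:2503.00873, 2025.

\bibitem{BHMN} S.~Bortz, S.~Hofmann, J.~M. Martell, and K.~Nystr\"om. Solvability of the $L^p$ Dirichlet problem for the heat equation is equivalent to parabolic uniform rectifiability in the case of a parabolic Lipschitz graph. \emph{Invent. Math.}, 239:165--217, 2025.

\bibitem{CFK} L.~A. Caffarelli, E.~B. Fabes, and C.~E. Kenig. Completely singular elliptic-harmonic measures. \emph{Indiana Univ. Math. J.}, 30:917--924, 1981.

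\bibitem{DGQM} G.~David, A.~Gloria, S.~Qi, and S.~Mayboroda. Periodic homogenization and harmonic measures. arXiv:2504.17396, 2025.

\bibitem{DM} G.~David and S.~Mayboroda. Good elliptic operators on Cantor sets. \emph{Adv. Math.}, 383:107687, 2021.

\bibitem{FGS} E.~B. Fabes, N.~Garofalo, and S.~Salsa. A backward Harnack inequality and Fatou theorem for nonnegative solutions of parabolic equations. \emph{Illinois J. Math.}, 30:536--565, 1986.

\bibitem{FK} E.~B. Fabes and C.~E. Kenig. Examples of singular parabolic measures and singular transition probability densities. \emph{Duke Math. J.}, 48:845--856, 1981.

\bibitem{FS} E.~B. Fabes and M.~V. Safonov. Behavior near the boundary of positive solutions of second order parabolic equations. \emph{J. Fourier Anal. Appl.}, 3:871--882, 1997.

\bibitem{HL} S.~Hofmann and J.~L. Lewis. $L^2$ solvability and representation by caloric layer potentials in time-varying domains. \emph{Ann. of Math. (2)}, 144:349--420, 1996.

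\bibitem{KW80} R.~Kaufman and J.-M. Wu. Singularity of parabolic measures. \emph{Compositio Math.}, 40:243--250, 1980.

\bibitem{KW88} R.~Kaufman and J.-M. Wu. Parabolic measure on domains of class $\mathrm{Lip}\,\frac12$. \emph{Compositio Math.}, 65:201--207, 1988.

\bibitem{LM} J.~L. Lewis and M.~A.~M. Murray. The method of layer potentials for the heat equation in time-varying domains. \emph{Mem. Amer. Math. Soc.}, 114(545), 1995.

\bibitem{MS} A.~Marino and S.~Spagnolo. Un tipo di approssimazione dell'operatore $\sum D_i(a_{ij}(x)D_j)$ con operatori $\sum D_j(\beta(x)D_j)$. \emph{Ann. Scuola Norm. Sup. Pisa (3)}, 23:657--673, 1969.

\bibitem{MM} L.~Modica and S.~Mortola. Construction of a singular elliptic-harmonic measure. \emph{Manuscripta Math.}, 33:81--98, 1980/81.

\bibitem{N97} K.~Nystr\"om. The Dirichlet problem for second order parabolic operators. \emph{Indiana Univ. Math. J.}, 46:183--245, 1997.

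\bibitem{N26} K.~Nystr\"om. A counterexample to the global $L^2$ Dirichlet estimate for parabolic equations with symmetric coefficients. arXiv:2612.14813, 2026.

\bibitem{P} P.~Perstneva. Good elliptic operators on snowflakes. Preprint, 2023.

\bibitem{T} L.~Tartar. \emph{The general theory of homogenization: a personalized introduction}. Springer, Berlin, 2009.

\end{thebibliography}

\end{document}
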